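\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{condS}{Condition (S)}
\newtheorem*{condR}{Condition (R)}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\data}{\mathbb{D}_n}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Necessary and Sufficient Conditions for the Equivalence of Contraction and Convergence Rates in Gaussian Process Regression}
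\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a convergence rate of the posterior mean is a posterior contraction rate in Gaussian process regression with random design. Under the $L_\infty$ norm, a sequence $\epsilon_n\to0$ is a contraction rate if and only if the posterior mean converges at that rate and the Gaussian process defined by the equivalent kernel has norm of order at most $\sqrt n\epsilon_n$. No assumption is made on the Mercer kernel, the design distribution or the regularization parameter. The criterion extends to derivatives and to arbitrary data-driven regularization. Under the $L_2$ norm the same criterion holds under a sampling condition, which is automatic for every fixed prior. A counterexample shows that the order of this condition cannot be relaxed.

We then characterize the kernels for which the two rates always coincide. They include Mat\'ern kernels in any dimension, for all admissible derivative orders, but not all analytic kernels. The proofs rest on three non-asymptotic comparisons between the posterior covariance and the equivalent kernel, valid for every Mercer kernel.
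\end{abstract}

\section{Introduction}

A nonparametric Bayes procedure has two natural speeds of convergence. Given data $\data$, a true parameter $f_0$ and a seminorm $\|\cdot\|$, a sequence $\epsilon_n$ is a \emph{contraction rate} of the posterior $\Pi_n$ if
\[
\Pi_n(\|f-f_0\|>M_n\epsilon_n\mid\data)\to0\quad\text{in probability, for every }M_n\to\infty .
\]
It is a \emph{convergence rate} of an estimator $\hat f_n$ if $\|\hat f_n-f_0\|=O_P(\epsilon_n)$. A contracting posterior always yields an estimator with the same rate \citep{ghosal2000}. The converse is the useful direction, because point estimators are usually easier to analyze.

We consider the regression model
\begin{equation}\label{eq:model}
Y_i=f_0(X_i)+\varepsilon_i,\qquad X_i\sim\PP_X,\quad\varepsilon_i\sim N(0,\sigma^2),\qquad i=1,\dots,n,
\end{equation}
with all $X_i$ and $\varepsilon_i$ independent, and the Gaussian process prior $f\sim\GP(0,\sigma^2(n\lambda)^{-1}K)$. Let $(\mu_i,\phi_i)$ be the Mercer eigenpairs of $K$. Put $\nu_i=\mu_i/(\lambda+\mu_i)$ and $\tilde\kappa^2=\sup_x\sum_i\nu_i\phi_i(x)^2$. \citet[Theorem~2.1]{liu2020} showed that, for $\epsilon_n\to0$ with $n\epsilon_n^2\to\infty$, the posterior and its mean have the same rates under the $L_2$ and $L_\infty$ norms. They assume that (A1) the $\phi_i$ are uniformly bounded, that (A2) $\phi_i$ has Lipschitz constant $O(i)$, and that
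\begin{equation}\label{eq:LL}
\tilde\kappa^2=o\big(\sqrt{n/\log n}\big),\qquad\tilde\kappa^2=O(n\epsilon_n^2/\log n),\qquad\textstyle\sum_ii\nu_i=o(n).
\end{equation}
Their analysis is related to the supremum norm theory of \citet{yang2017}, which also requires (A1). The sequel \citet{liu2022} treats derivatives under assumptions of the same form, and leaves $L_\infty$ rates for derivatives open in its examples. \citet{rosa2025} points out that (A1) is not generic. He avoids it for the $L_2$ norm and a fixed prior, assuming polynomial eigenvalue decay and the embedding condition of \citet{fischer2020}. For the posterior mean alone, \citet{hou2026} obtain sharp rates for derivatives over H\"older classes. The conditions for contraction in these works are sufficient ones.

This paper makes three contributions. The first is a necessary and sufficient condition. Let $\tilde G=\sum_i\sqrt{\nu_i}g_i\phi_i$, with independent standard normal $g_i$. Under the $L_\infty$ norm, and for any $\epsilon_n\to0$,
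\begin{equation}\label{eq:criterion}
\epsilon_n\text{ is a contraction rate}\iff\|\hat f_n-f_0\|=O_P(\epsilon_n)\ \text{ and }\ \EE\|\tilde G\|^2=O(n\epsilon_n^2).
\end{equation}
This requires none of (A1), (A2) and \eqref{eq:LL}, and nothing in their place. The same is true for derivatives. Under the $L_2$ norm, \eqref{eq:criterion} is false without some assumption. We prove it under a sampling condition of sharp order, and give an exact criterion with one additional term in general.

The second contribution concerns the strongest form of the equivalence, in which the last condition in \eqref{eq:criterion} is dropped as well. We characterize the kernels for which this is possible. Mat\'ern kernels and other kernels of Sobolev type are among them.

The third contribution is the non-asymptotic analysis behind these results. Its main point is that the condition $\EE\|\tilde G\|_\infty^2=o(n)$, which is necessary for uniform consistency, already forces the posterior covariance to match the equivalent kernel in relative operator norm. This is why no separate assumption on the sample size appears.

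\subsection{Notation}
The domain $\mX$ is a compact metric space, and $X=(X_1,\dots,X_n)$, $Y=(Y_1,\dots,Y_n)^T$. We write $\|\cdot\|_2$ and $\ip\cdot\cdot_2$ for the norm and inner product of $L_2(\PP_X)$, and $\|\cdot\|_\infty$ for the supremum norm on $\mX$. The kernel $K$ is continuous and positive semidefinite, $\bbH$ is its reproducing kernel Hilbert space, and $K_x=K(x,\cdot)$. Inner products without a subscript are those of $\bbH$. For self-adjoint operators, $\preceq$ is the order of quadratic forms, and $u\otimes u$ is the map $f\mapsto\ip fuu$. The parameter $\lambda>0$ may depend on $n$.

\subsection{Organization}
Section~\ref{sec:main} contains the results for the regression function, and Section~\ref{sec:deriv} those for derivatives. Section~\ref{sec:eb} treats estimated $\sigma^2$ and $\lambda$. The non-asymptotic bounds are stated in Section~\ref{sec:nonasymp}. Proofs are given in Section~\ref{sec:proofs}.

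\section{Criteria for the equivalence of the two rates}\label{sec:main}

\subsection{Preliminary: Conjugacy and the equivalent process}
Define the operators $L_K=\EE(K_{X_1}\otimes K_{X_1})$ and $L_{K,X}=n^{-1}\sum_iK_{X_i}\otimes K_{X_i}$ on $\bbH$. The posterior is $\GP(\hat f_n,\hat V_n)$, where
\[
\hat f_n=(L_{K,X}+\lambda)^{-1}\frac1n\sum_{i=1}^nY_iK_{X_i},\qquad
\hat V_n(x,x')=\frac{\sigma^2}n\ip{K_x}{(L_{K,X}+\lambda)^{-1}K_{x'}}.
\]
Given $X$, the estimator $\hat f_n$ is Gaussian with covariance operator $\sigma^2n^{-1}L_{K,X}(L_{K,X}+\lambda)^{-2}$.

The equivalent kernel is $\tilde K(x,x')=\ip{K_x}{(L_K+\lambda)^{-1}K_{x'}}$. On the support of $\PP_X$ it equals $\sum_i\nu_i\phi_i(x)\phi_i(x')$, where $\mu_1\ge\mu_2\ge\cdots$ are the positive eigenvalues of $L_K$. Let $\tilde G\sim\GP(0,\tilde K)$ be independent of the data.

A \emph{loss} is a seminorm $\|f\|=\sup_j|\ell_j(f)|$ given by countably many linear functionals that are defined at $f_0$. We require $\ell_j=\ip{t_j}{\cdot}$ on $\bbH$, with $0<\sup_j\|t_j\|_\bbH<\infty$. For a Gaussian process $f$, the variables $\ell_j(f)$ are understood in mean square. The $L_p$ norms of a function or its derivatives are losses. For $\|\cdot\|_\infty$, we take evaluations on a countable set over which the graph of $f_0$ is dense in its full graph. This gives the usual value of $\|f-f_0\|_\infty$ for continuous $f$, and spares us any assumption on sample paths.

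For a bounded operator $A\succeq0$ on $\bbH$, let $\Psi(A)=(\EE\sup_jZ_j^2)^{1/2}\in[0,\infty]$, where $(Z_j)$ is centered Gaussian with covariances $\ip{t_j}{At_l}$. Define
\begin{align*}
w(\lambda)&=\Psi\big((L_K+\lambda)^{-1}\big),&v(\lambda)&=\Psi\big(L_K(L_K+\lambda)^{-2}\big),\\
\hat w(\lambda)&=\Psi\big((L_{K,X}+\lambda)^{-1}\big),&\hat v(\lambda)&=\Psi\big(L_{K,X}(L_{K,X}+\lambda)^{-2}\big).
\end{align*}
Thus $\sigma\hat w/\sqrt n$ is the spread of the posterior, and $\sigma\hat v/\sqrt n$ is the size of the noise in $\hat f_n$. Their population versions are given by $w^2=\EE\|\tilde G\|^2$ and $v^2=\EE\|\sum_i\nu_ig_i\phi_i\|^2$. A subscript $2$ or $\infty$ indicates the norm. In particular, $w_2^2$ is the effective dimension $\mN(\lambda)=\sum_i\nu_i$, and $v_2^2=\sum_i\nu_i^2$.

Finally, let
\[
\tilde\kappa^2(\lambda)=\sup_{x\in\mathrm{supp}\,\PP_X}\tilde K(x,x),\qquad
m_n^2(\lambda)=\EE\max_{i\le n}\tilde G(X_i)^2,\qquad
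\Gamma(\lambda)=\int_\lambda^\infty\tilde\kappa^2(t)\,\frac{dt}t .
\]
Mean square continuity of $\tilde G$ and the bound for Gaussian maxima give
\begin{equation}\label{eq:mn}
m_n\le w_\infty,\qquad m_n^2\lesssim\tilde\kappa^2\log(2n).
\end{equation}
Also $\Gamma\ge\sum_i\log(1+\mu_i/\lambda)$, and the two sides are comparable under (A1).

\subsection{Main results}
In the next two theorems $K$, $\PP_X$, $\lambda$ and $f_0$ may all depend on $n$.

\begin{thm}\label{thm:sup}
Let $K$, $\PP_X$ and $\lambda>0$ be arbitrary, let $f_0$ be bounded, and let $\epsilon_n\to0$. Then $\epsilon_n$ is a contraction rate under the $L_\infty$ norm if and only if
\[
\|\hat f_n-f_0\|_\infty=O_P(\epsilon_n)\qquad\text{and}\qquad w_\infty(\lambda)=O(\sqrt n\epsilon_n).
\]
\end{thm}

The $L_2$ norm behaves differently, because the posterior variance can be very large on a small set that the design has missed. The following condition excludes this effect.

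\begin{condS}
$\min\{m_n^2(\lambda),\Gamma(\lambda)\}=o(n)$.
\end{condS}

\begin{thm}\label{thm:l2}
Let $K$, $\PP_X$ and $\lambda>0$ be arbitrary, and let $f_0\in L_2(\PP_X)$. Then $\epsilon_n$ is a contraction rate under the $L_2$ norm if and only if
\[
\|\hat f_n-f_0\|_2=O_P(\epsilon_n),\qquad\mN(\lambda)=O(n\epsilon_n^2),\qquad\int\big(\hat V_n(x,x)-\sigma^2\big)_+\,d\PP_X(x)=O_P(\epsilon_n^2).
\]
The third requirement can be omitted under Condition (S). It can also be omitted in each of the following cases:
\begin{enumerate}
\item[(a)] $\tilde\kappa^2\log n=o(n)$;
\item[(b)] $K$ and $\PP_X$ are fixed and $\liminf n\lambda>0$, as for any prior that does not depend on $n$;
\item[(c)] (A1) holds uniformly in $n$, and $\epsilon_n=o(1/\sqrt{\log n})$.
\end{enumerate}
\end{thm}

\begin{rem}
These theorems contain Theorem~2.1 of \citet{liu2020}. For the $L_2$ norm, the middle condition in \eqref{eq:LL} alone implies (a), and it implies $\mN=O(n\epsilon_n^2)$ with a logarithm to spare. For the $L_\infty$ norm, (A1) and (A2) give $\EE|\tilde G(x)-\tilde G(x')|^2\lesssim|x-x'|\sum_ii\nu_i$. Dudley's bound and \eqref{eq:LL} then yield $w_\infty\lesssim\tilde\kappa\sqrt{\log n}+1=O(\sqrt n\epsilon_n)$. Our two proofs do not use the law of the errors, so they also cover a misspecified Gaussian likelihood.
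\end{rem}

Neither in (S) nor in (c) can $o$ be replaced by $O$.

\begin{prop}\label{prop:cantor}
There are a fixed kernel and design distribution with $|\phi_i|\equiv1$ for all $i$, and a sequence $\lambda\to0$, with the following properties at $f_0=0$ and $\epsilon_n=1/\sqrt{\log n}$. We have $m_n^2+\Gamma=O(n)$, $\mN=O(n\epsilon_n^2)$ and $\|\hat f_n-f_0\|_2=O_P(\epsilon_n)$, but no bounded sequence is a contraction rate under the $L_2$ norm.
\end{prop}

Outside the cases covered by Theorem~\ref{thm:l2}, we do not have a deterministic replacement for its third requirement.

\subsection{Kernels for which the rates always coincide}
Fix $K$, $\PP_X$ and a loss. We say that the equivalence is \emph{unconditional} if, for every $f_0$, every sequence $\lambda\in(0,1]$ and every $\epsilon_n\to0$, the sequence $\epsilon_n$ is a contraction rate exactly when it is a convergence rate of $\hat f_n$.

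\begin{thm}\label{thm:uncond}
\begin{enumerate}
\item[(i)] Under the $L_\infty$ norm, the equivalence is unconditional if and only if $w_\infty(\lambda)\lesssim v_\infty(\lambda)$ for $0<\lambda\le1$.
\item[(ii)] Under the $L_2$ norm, it is unconditional among the sequences $\lambda$ that satisfy (S) if and only if $\sum_{i\ge m}\mu_i\lesssim m\mu_m$ for all $m$.
\end{enumerate}
\end{thm}

The condition in (ii) holds if $\mu_i\asymp i^{-2\alpha}$ with $\alpha>1/2$, or if $\mu_i\asymp e^{-2\gamma i}$. Smoothness of the kernel does not suffice for either part.

\begin{prop}\label{prop:analytic}
For the uniform design on $[0,1]$, there is an analytic kernel with Fourier eigenfunctions that violates the conditions in both parts of Theorem~\ref{thm:uncond}.
\end{prop}

\section{Differential operators and the plug-in property}\label{sec:deriv}

For derivatives, no sampling condition is needed even under integrated losses. Let $\mX=[0,1]$ and $k\ge1$, and suppose that $\bbH\subset C^k[0,1]$ and $f_0\in C^k[0,1]$. A \emph{derivative loss} is $\|f\|=\|f^{(k)}\|_{L_p(dx)}$ for some $1\le p\le\infty$, or $\|f\|=\|f^{(k)}\|_2$ when $\PP_X$ has a density whose reciprocal is integrable.

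\begin{thm}\label{thm:deriv}
Fix $\PP_X$ and a derivative loss. For arbitrary $K$, $\lambda>0$ and $\epsilon_n\to0$, the sequence $\epsilon_n$ is a contraction rate if and only if $\|\hat f_n-f_0\|=O_P(\epsilon_n)$ and $w(\lambda)=O(\sqrt n\epsilon_n)$. For fixed $K$, the equivalence is unconditional if and only if $w\lesssim v$ on $(0,1]$. Under (S), the first assertion holds for the loss $\|f^{(k)}\|_2$ with any $\PP_X$.
\end{thm}

We next turn to kernels of Sobolev type. Let $W^\alpha$ be the $L_2$ Sobolev space of order $\alpha$ on $[0,1]^d$.

\begin{condR}
$\mX=[0,1]^d$, and $\PP_X$ has a density bounded away from $0$ and $\infty$. For some $\alpha>d/2$, we have $\|f\|_{W^\alpha}\lesssim\|f\|_\bbH$ on $\bbH$. Every smooth $f$ supported in $[1/4,3/4]^d$ lies in $\bbH$ and satisfies $\|f\|_\bbH\lesssim\|f\|_{W^\alpha}$.
\end{condR}

This covers the Mat\'ern kernel of smoothness $\alpha-d/2$. It also covers the kernel $K_\alpha$ of \citet{liu2020}, which has $d=1$, uniform design, $\mu_i\asymp i^{-2\alpha}$, and the Fourier basis $\psi_i$ as eigenfunctions.

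\begin{thm}\label{thm:sobolev}
Assume (R). Let $\beta$ be a multi-index of order $k$, with $0\le k<\alpha-d/2$, and let $p\in\{2,\infty\}$. Then the equivalence is unconditional for the loss $\|D^\beta f\|_p$. Moreover, for $h=\lambda^{1/(2\alpha)}\le1$,
\begin{equation}\label{eq:wsob}
w(\lambda)\asymp h^{-k-d/2}\quad(p=2),\qquad w(\lambda)\asymp h^{-k-d/2}\sqrt{\log(e/h)}\quad(p=\infty).
\end{equation}
\end{thm}

\begin{rem}
Every bound for kernel ridge regression with such a kernel is therefore a posterior contraction theorem. For example, let $f_0$ be H\"older of order $s=\alpha-d/2>k$. For their wavelet kernel and $\lambda$ a suitable multiple of $\log n/n$, \citet{hou2026} prove that $\|D^\beta(\hat f_n-f_0)\|_\infty=O_P((\log n/n)^{(s-k)/(2s+d)})$. By Theorem~\ref{thm:sobolev}, the posterior contracts at this rate, which is minimax \citep{stone1982}.
\end{rem}

In many cases the posterior mean can be eliminated from the criterion. Let $f_\lambda$ minimize $\|f-f_0\|_2^2+\lambda\|f\|_\bbH^2$ over $\bbH$.

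\begin{thm}\label{thm:exact}
Suppose that $m_n=o(\sqrt n)$ and $\tilde\kappa\|f_\lambda-f_0\|_2=O(1)$. Then, for any loss, $\epsilon_n$ is a contraction rate if and only if
\[
\|f_\lambda-f_0\|+w(\lambda)/\sqrt n=O(\epsilon_n).
\]
The second hypothesis holds for all $\lambda$ when $K$ and $f_0\in\bbH$ are fixed.
\end{thm}

\begin{cor}\label{cor:fourier}
Let $K=K_\alpha$, let $f_0=\sum_if_i\psi_i$ with $\sum_ii^\alpha|f_i|<\infty$, and let $0\le k<\alpha-1/2$. If $\lambda\asymp n^{-2\alpha/(2\alpha+1)}$, the posterior of $f^{(k)}$ contracts in $L_2$ at the rate $n^{-(\alpha-k)/(2\alpha+1)}$. If $\lambda\asymp(\log n/n)^{2\alpha/(2\alpha+1)}$, it contracts in $L_\infty$ at the rate $(\log n/n)^{(\alpha-k)/(2\alpha+1)}$. For these choices of $\lambda$, neither rate can be improved.
\end{cor}

For derivatives in this example, \citet{liu2020,liu2022} obtain the $L_2$ rate with a logarithmic factor, and only for $k<\alpha-3/2$.

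\section{Unknown error variance and data-driven regularization}\label{sec:eb}

Let $\hat\lambda>0$ be any statistic, for instance one obtained from the marginal likelihood or by cross validation. Let $\hat\sigma^2=\hat\lambda Y^T[K(X,X)+n\hat\lambda I]^{-1}Y$ be the corresponding marginal likelihood estimator of $\sigma^2$. The empirical Bayes posterior is obtained by substituting $(\hat\lambda,\hat\sigma^2)$ in $\hat f_n$ and $\hat V_n$.

\begin{thm}\label{thm:eb}
Fix $\PP_X$ and $f_0$, and let $\epsilon_n\to0$. Under the $L_\infty$ norm or a derivative loss, $\epsilon_n$ is a contraction rate of the empirical Bayes posterior if and only if $\|\hat f_n-f_0\|=O_P(\epsilon_n)$ and $w(\hat\lambda)=O_P(\sqrt n\epsilon_n)$. The same holds under the $L_2$ norm if $\hat\lambda$ is deterministic and satisfies (S).
\end{thm}

\section{Non-asymptotic comparison with the equivalent kernel}\label{sec:nonasymp}

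The bounds in this section hold for all $K$, $\PP_X$, $n$ and $\lambda>0$.

\subsection{A lower bound for every loss}

\begin{thm}\label{thm:lower}
For every loss, $\EE(\hat w^{-2})\le w^{-2}$. In particular, $\PP(\hat w\le w/2)\le1/4$ if $w<\infty$, and $\hat w=\infty$ almost surely if $w=\infty$.
\end{thm}

For the $L_2$ norm this implies $\EE\hat w_2^2\ge\mN$, the learning curve bound of \citet{opper1999}. To reach general losses we use trace duality for Gaussian averages, a device from the local theory of Banach spaces \citep{pisier1989}.

\subsection{Concentration in terms of the Gaussian width}
Let $\delta_n(\lambda)=\|(L_K+\lambda)^{-1/2}(L_{K,X}-L_K)(L_K+\lambda)^{-1/2}\|_\op$.

\begin{thm}\label{thm:conc}
There are universal constants $c,C>0$ such that, if $\eta=m_n^2/n\le c$, then
\[
\EE\delta_n\le C\sqrt{\eta\log(e+1/\eta)}.
\]
On the event $\delta_n\le1/2$, every loss satisfies $(1+\delta_n)^{-1/2}w\le\hat w\le(1-\delta_n)^{-1/2}w$. If $w<\infty$, then also $|\hat v-v|\le4\sqrt{\delta_n}\,w$ on this event.
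\end{thm}

The usual matrix Bernstein bound \citep{fischer2020} needs $\tilde\kappa^2\log\mN=o(n)$. That would not prove Theorem~\ref{thm:sup}, since it does not follow from $w_\infty^2=o(n)$. We use instead a variant of the inequality of \citet{rudelson1999}, given in Lemma~\ref{lem:rudelson}. It is closely related to the dimension-free bound of \citet[Section~7]{vanhandel2018}, to whom the idea of controlling such sums by Gaussian maxima is due. We give a short direct proof of the form that we need.

\subsection{Bounds in expectation}

\begin{thm}\label{thm:riccati}
If $2\Gamma<n$, then $\EE(L_{K,X}+\lambda)^{-1}\preceq(1-2\Gamma/n)^{-1}(L_K+\lambda)^{-1}$.
\end{thm}

The proof adds one observation at a time. It turns a heuristic recursion of \citet{sollich2002} into an upper bound, using the comparison argument for random Riccati equations of \citet{sinopoli2004}. The next lemma is a standard leave-one-out bound; compare \citet{mourtada2022}, who use this method when $n\lambda\gtrsim1$.

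\begin{lem}\label{lem:loo}
$\EE\int\hat V_n(x,x)/\{\sigma^2+\hat V_n(x,x)\}\,d\PP_X(x)\le\mN/n$. Consequently,
\[
\EE\int\min\{\hat V_n(x,x),\sigma^2\}\,d\PP_X(x)\le2\sigma^2\mN/n .
\]
\end{lem}

\begin{cor}\label{cor:ratio}
Suppose that $w<\infty$. Then $\hat w/w\to1$ in probability if $m_n=o(\sqrt n)$. For the losses $\|f\|_2$ and $\|D^\beta f\|_2$, the same conclusion holds under (S).
\end{cor}

\section{Proofs}\label{sec:proofs}

We use Lemmas~\ref{lem:gauss}--\ref{lem:trunc} of Section~\ref{sec:aux} throughout. Symmetrization and the Gaussian inequalities of Anderson, Borell, Dudley and Sudakov can be found in \citet{ledoux1991}.

By Lemma~\ref{lem:gauss}(a), the functions $w,v,\hat w,\hat v$ are nonincreasing in $\lambda$, and $\hat v\le\hat w$. For $b\ge1$,
\begin{equation}\label{eq:scale}
w(\lambda)\le w(\lambda/b)\le\sqrt b\,w(\lambda).
\end{equation}
The same inequalities hold for $m_n$ and $\Gamma^{1/2}$. Hence $w$ is either identically infinite or continuous. In the latter case $w(\lambda)\le\lambda^{-1/2}\Psi(I)\to0$ as $\lambda\to\infty$. The inequality $(x+\lambda)^{-1}\le bx(x+\lambda)^{-2}+(bx+\lambda)^{-1}$, valid for $x\ge0$, gives
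\begin{equation}\label{eq:split}
\hat w(\lambda)\le\sqrt b\,\hat v(\lambda)+b^{-1/2}\hat w(\lambda/b).
\end{equation}

\subsection{Proofs for Sections~\ref{sec:main} to~\ref{sec:eb}}

Call a loss \emph{dominating} if $m_n(\lambda)\le C\{w(\lambda)+1\}$ for all $n$ and $\lambda$. By \eqref{eq:mn}, the $L_\infty$ norm is dominating with $C=1$.

\begin{proof}[Proof of Theorem~\ref{thm:sup}]
The argument applies to any dominating loss. Suppose that $\epsilon_n$ is a contraction rate. By Lemma~\ref{lem:reduce}, the mean converges at this rate, and there is $M$ with $\PP(\hat w\le M\sqrt n\epsilon_n)\ge1/2$ for large $n$. Theorem~\ref{thm:lower} then gives $w\le2M\sqrt n\epsilon_n$. This direction holds for every loss.

Conversely, if $w=O(\sqrt n\epsilon_n)$, then $m_n=o(\sqrt n)$. Corollary~\ref{cor:ratio} gives $\hat w=O_P(\sqrt n\epsilon_n)$, and Lemma~\ref{lem:reduce} completes the proof.
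\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:l2}]
We have
\[
\frac{\sigma^2\hat w_2^2}n=\int\min\{\hat V_n(x,x),\sigma^2\}\,d\PP_X+\int(\hat V_n(x,x)-\sigma^2)_+\,d\PP_X .
\]
The necessity of the three requirements follows from Lemma~\ref{lem:reduce} and the first half of the preceding proof. Their sufficiency follows from Lemmas~\ref{lem:loo} and~\ref{lem:reduce}. Under (S), Corollary~\ref{cor:ratio} shows that the second requirement implies the third.

Case (a) implies (S) by \eqref{eq:mn}. In case (c), the second requirement gives $\tilde\kappa^2\lesssim\mN=o(n/\log n)$, which is (a). In case (b), on the support of $\PP_X$ the continuous functions
\[
x\mapsto t\ip{K_x}{(L_K+t)^{-1}K_x}=\sum_i\frac t{t+\mu_i}\mu_i\phi_i(x)^2
\]
decrease to zero as $t\downarrow0$. By Dini's theorem, $\tilde\kappa^2(t)=o(1/t)$. Also $\tilde\kappa^2(t)\le t^{-1}\sup_xK(x,x)$ for all $t$. Thus $\Gamma(t)=o(1/t)$ as $t\to0$, and $\Gamma(\lambda)\le\Gamma(c/n)=o(n)$ when $\lambda\ge c/n$.
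\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cantor}]
Let $\mX\subset[0,1]$ be the Smith--Volterra--Cantor set, and let $\PP_X$ be normalized Lebesgue measure on it. Let $\mathcal A_j$ be the natural partition of $\mX$ into $2^j$ open and closed cells of equal probability. Put $a_j=2^{-4j^2}$ and
\[
K(x,x')=\sum_{j\ge0}2^ja_j\sum_{A\in\mathcal A_j}1_A(x)1_A(x').
\]
This kernel is continuous, and its eigenfunctions are the Walsh functions. Those of level $j$, at most $2^j$ in number, have eigenvalue $\sum_{l\ge j}a_l\le2a_j$.

Choose $r=2^J\in[2n/\log n,4n/\log n)$ and $\lambda=a_Jr^{-4}$. Then $\sum_{j>J}2^{j+1}a_j/\lambda\le1$. Hence $\tilde\kappa^2=\mN\le r+1$, and $m_n^2=O(n)$ by \eqref{eq:mn}. For $j\le J$ we have $\log_2(a_j/\lambda)\le8J(J-j+1)$. Therefore
\[
\Gamma=\sum_i\log(1+\mu_i/\lambda)\lesssim\sum_{j\le J}2^jJ(J-j+1)+1\lesssim J2^J=O(n).
\]

\emph{The posterior mean.} The squared norm $\|f\|_\bbH^2$ is the minimum of $\sum_j\sum_{A\in\mathcal A_j}u_A^2/(2^ja_j)$ over all representations $f=\sum_j\sum_{A\in\mathcal A_j}u_A1_A$. Let $T$ denote truncation to $[-b,b]$, where $b=\max_i|Y_i|$. Let $F_j$ be the partial sums of a representation, with $F_{-1}=0$. Then $Tf=\sum_j(TF_j-TF_{j-1})$ is a representation whose coefficients are no larger in absolute value. So $\|Tf\|_\bbH\le\|f\|_\bbH$.

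The posterior mean is the unique minimizer of $n^{-1}\sum_i(Y_i-f(X_i))^2+\lambda\|f\|_\bbH^2$, and truncation does not increase either term. Hence $\|\hat f_n\|_\infty\le\max_i|Y_i|$ for every $Y$. Thus $\hat f_n(x)$ is a linear form in $Y$ whose coefficients have absolute sum at most one, and its variance given $X$ is at most $\sigma^2$. This variance is also at most $\hat V_n(x,x)$. Lemma~\ref{lem:loo} now gives $\EE\|\hat f_n\|_2^2\le2\sigma^2\mN/n\lesssim1/\log n$.

\emph{The posterior spread.} The expected number of cells in $\mathcal A_J$ containing no design point is $r(1-1/r)^n\ge n^{1/2-o(1)}$. The indicators of these events are negatively correlated. By Chebyshev's inequality, an empty cell $A$ exists with probability tending to one. Let $u=\sqrt r\,1_A$, so that $\|u\|_2=1$, $\|u\|_\bbH^2\le1/a_J$ and $L_{K,X}u=0$. The vector $t=L_Ku$ represents the functional $\ip\cdot u_2$, which has norm one on $L_2(\PP_X)$. By the Cauchy--Schwarz inequality,
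\[
\hat w_2^2\ge\ip t{(L_{K,X}+\lambda)^{-1}t}\ge\frac{\ip tu^2}{\ip u{(L_{K,X}+\lambda)u}}\ge\frac{a_J}\lambda=r^4 .
\]
So $\hat w_2/\sqrt n\to\infty$ in probability, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncond}]
We first show, for any loss, that $w\lesssim v$ on $(0,1]$ is necessary. Take $f_0=0$. Since $L_K$ and $L_{K,X}$ have trace at most $\sup_xK(x,x)$, we have $v<\infty$, and $\hat v(1)$ is bounded. If $w\equiv\infty$, then at $\lambda=1$ the mean converges at the rate $n^{-1/2}$, while the posterior has no contraction rate.

Suppose now that $w$ is finite and that $v/w\to0$ along some sequence in $(0,1]$. Let $\lambda$ run through this sequence so slowly that $n\lambda/\log n\to\infty$. Then $m_n^2\lesssim\lambda^{-1}\log n=o(n)$, so (S) holds, and $w(\lambda)\le w(1)/\sqrt\lambda=o(\sqrt n)$. By Theorem~\ref{thm:conc}, $\hat v/w\to0$ in probability. Hence there is a deterministic $\epsilon_n=o(w/\sqrt n)$ with $\hat v=O_P(\sqrt n\epsilon_n)$. By Lemma~\ref{lem:reduce}, this is a convergence rate of the mean. By Theorem~\ref{thm:lower}, it is not a contraction rate.

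(i) Suppose that the loss is dominating and $w\le Cv$ on $(0,1]$. Along any sequence in $(0,1]$ with $w=o(\sqrt n)$, Theorem~\ref{thm:conc} gives $\hat w=O_P(w)$ and $\hat v\ge(1/C-o_P(1))w$. Lemma~\ref{lem:trunc} applies.

(ii) We first check that the eigenvalue condition is equivalent to $w_2\lesssim v_2$ on $(0,1]$. Assume the eigenvalue condition. For $\lambda\le\mu_1$, let $m=\#\{i:\mu_i\ge\lambda\}$. Then $\mN\le m+\lambda^{-1}\sum_{i>m}\mu_i\lesssim m\le4v_2^2$. The range $\mu_1\le\lambda\le1$ is handled by continuity.

Conversely, assume $\mN\le Cv_2^2$ on $(0,1]$. Since $(\lambda\mN)'=v_2^2$, we have $(\log\lambda\mN)'\ge1/(C\lambda)$. So for a large constant $b$,
\begin{equation}\label{eq:gap}
w(\lambda/b)\le\tfrac12\sqrt b\,w(\lambda)\qquad(0<\lambda\le1),
\end{equation}
with $w=w_2$. The function $U(\lambda)=\sum_i\min(\mu_i,\lambda)$ lies between $\lambda\mN$ and $2\lambda\mN$. Therefore $U(\lambda/b)\le U(\lambda)/2$. If $b\mu_m\le1$, it follows that
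\[
\sum_{i\ge m}\mu_i\le U(\mu_m)\le U(b\mu_m)-U(\mu_m)\le bm\mu_m .
\]
Only finitely many $m$ remain. This proves the equivalence, and with it the necessity in (ii).

For sufficiency, note that (S) at $\lambda$ implies (S) at $\lambda/b$. Corollary~\ref{cor:ratio}, \eqref{eq:split} and \eqref{eq:gap} give
\begin{equation}\label{eq:vlower}
\sqrt b\,\hat v(\lambda)\ge(\tfrac12-o_P(1))\,w(\lambda).
\end{equation}
Thus $\hat w=O_P(\hat v)$, and both parts of Lemma~\ref{lem:reduce} together give the equivalence.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:analytic}]
Let $r_{-1}=0$ and $r_j=2^{4^j}$ for $j\ge0$. Put $\mu_i=e^{-r_j}$ for $r_{j-1}<i\le r_j$. Since $\mu_i\le e^{-i}$, the kernel $\sum_i\mu_i\psi_i(x)\psi_i(x')$ is analytic. At $\lambda=\sqrt{r_j}\,e^{-r_j}$ with $j\ge1$,
\[
w_2^2\ge\frac{r_j-r_{j-1}}{1+\sqrt{r_j}}\gtrsim r_j^{1/2},\qquad\sum_{i\le r_j}\nu_i^2\le r_j^{1/4}+1,\qquad\sum_{i>r_j}\nu_i\lesssim1 .
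\]
The supremum of a trigonometric polynomial of degree at most $r_j$ is comparable to its maximum over $O(r_j)$ equally spaced points. Hence $v_\infty^2\lesssim r_j^{1/4}\log r_j$. As $v_2\le v_\infty$ and $w_2\le w_\infty$, both ratios $w/v$ are unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:deriv}]
The last assertion follows from Lemma~\ref{lem:reduce}, Theorem~\ref{thm:lower} and Corollary~\ref{cor:ratio}. For the other two, the proofs of Theorems~\ref{thm:sup} and~\ref{thm:uncond}(i) apply once we show that derivative losses are dominating.

By Taylor's formula, each $f\in C^k[0,1]$ is the sum of a polynomial of degree less than $k$ and a remainder $R$ with $\|R\|_\infty\le\|f^{(k)}\|_{L_1(dx)}\le C\|f\|$. Let $u_1,\dots,u_q$, with $q\le k$, be polynomials that form an orthonormal basis in $L_2(\PP_X)$ for the polynomials of degree less than $k$. Let $Q$ be the corresponding projection, and put $U=\sup_x(\sum_au_a(x)^2)^{1/2}$. On the support of $\PP_X$ we have $f=Qf+R-QR$, so there
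\[
|f(x)|\le U\Big(\sum_a\ip f{u_a}_2^2\Big)^{1/2}+C(1+U)\|f\| .
\]
Apply this to the partial sums of the expansion of $\tilde G$ in an eigenbasis of $L_K$. These lie in $\bbH$, and their covariance operators are at most $(L_K+\lambda)^{-1}$. Each coefficient $\ip\cdot{u_a}_2$ has variance at most one, because $\nu_i\le1$. Fatou's lemma gives $m_n\le U\sqrt k+C(1+U)w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sobolev}]
Let $\|f\|_\lambda^2=\|f\|_2^2+\lambda\|f\|_\bbH^2$. For a bounded functional $\ell$ on $\bbH$, the variance of $\ell(\tilde G)$ is $\sup\{\ell(f)^2:\|f\|_\lambda\le1\}$.

\emph{Upper bounds.} Stein's extension operator is bounded on both $L_2$ and $W^\alpha$ \citep{stein1970}. So each $f\in\bbH$ extends to a function $F$ on $\bbR^d$ whose Fourier transform satisfies $\int|\mathcal FF(u)|^2(1+|hu|^{2\alpha})\,du\lesssim\|f\|_\lambda^2$. Fix $0<\gamma<\min(1,\alpha-k-d/2)$. Fourier inversion and the Cauchy--Schwarz inequality give
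\[
|D^\beta f(x)|\lesssim h^{-k-d/2}\|f\|_\lambda,\qquad|D^\beta f(x)-D^\beta f(y)|\lesssim h^{-k-d/2}(|x-y|/h)^\gamma\|f\|_\lambda .
\]
The upper bounds in \eqref{eq:wsob} follow by integration for $p=2$, and by Dudley's bound for $p=\infty$. With $k=0$ we also get $\tilde\kappa^2(t)\lesssim t^{-d/(2\alpha)}$ for $t\le1$. Hence $\Gamma\lesssim h^{-d}$.

\emph{Lower bounds.} Fix a nonzero smooth $\chi$ supported in $(0,1)^d$. Divide $[1/4,3/4]^d$ into $\lceil1/h\rceil^d$ cubes $z_j+[0,r]^d$, so that $r\asymp h$. Let $\chi_j=r^{-d/2}\chi((\cdot-z_j)/r)$. Since the supports are disjoint, $\|\sum_jc_j\chi_j\|_{W^q}\lesssim r^{-q}|c|$ for integers $q\ge0$. By interpolation this holds for $q=\alpha$. Thus $\|\sum_jc_j\chi_j\|_\lambda\lesssim|c|$, which means that $\sum_j\chi_j\otimes\chi_j\preceq C(L_K+\lambda)^{-1}$. Therefore $w^2\gtrsim\EE\|\sum_jg_jD^\beta\chi_j\|_p^2$. The right side has order $h^{-2k-d}$ for $p=2$, and order $h^{-2k-d}\EE\max_jg_j^2$ for $p=\infty$. This proves \eqref{eq:wsob}.

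\emph{Equivalence.} By \eqref{eq:wsob}, $w(\lambda/b)\lesssim b^{(2k+d)/(4\alpha)}\sqrt{1+\log b}\;w(\lambda)$. The exponent is less than $1/2$, so \eqref{eq:gap} holds for large $b$. Take a sequence in $(0,1]$ with $w=o(\sqrt n)$. If $k\ge1$ or $p=\infty$, then $m_n\lesssim h^{-d/2}\sqrt{\log(e/h)}\lesssim w$. If $k=0$ and $p=2$, then $\Gamma\lesssim w^2$. In both cases Corollary~\ref{cor:ratio} applies at $\lambda$ and at $\lambda/b$. This yields $\hat w=O_P(w)$ and \eqref{eq:vlower}, and Lemma~\ref{lem:trunc} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Both statements imply $w=O(\sqrt n\epsilon_n)$, so assume this. Then $\hat w=O_P(w)$. By Lemma~\ref{lem:reduce}, it suffices to show that $\|\hat f_n-f_\lambda\|=O_P(w/\sqrt n)$.

Let $\bar f_n=\EE(\hat f_n\mid X)$. Since $\hat v\le\hat w$, we have $\|\hat f_n-\bar f_n\|=O_P(w/\sqrt n)$. Next,
\[
\bar f_n-f_\lambda=(L_{K,X}+\lambda)^{-1}\zeta,\qquad\zeta=\frac1n\sum_i(f_0-f_\lambda)(X_i)K_{X_i}-\lambda f_\lambda .
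\]
The normal equation for $f_\lambda$ says that $\EE\zeta=0$. With $B=L_K+\lambda$, it follows that $\EE\|B^{-1/2}\zeta\|_\bbH^2\le\tilde\kappa^2\|f_\lambda-f_0\|_2^2/n=O(1/n)$. Also $\|B^{-1/2}t_j\|_\bbH\le w$ for every $j$. On the event $\delta_n\le1/2$, whose probability tends to one, we therefore have $\|\bar f_n-f_\lambda\|\le2w\|B^{-1/2}\zeta\|_\bbH$.

For the last assertion, use $\|f_\lambda-f_0\|_2^2\le\lambda\|f_0\|_\bbH^2$ and $\lambda\tilde\kappa^2\le\sup_xK(x,x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fourier}]
Here $f_0\in\bbH$, and $m_n^2\lesssim h^{-1}\log n=o(n)$. Moreover,
\[
\|f_\lambda^{(k)}-f_0^{(k)}\|_\infty\lesssim\sum_i\min\{1,(hi)^{2\alpha}\}\,i^k|f_i|\le h^{\alpha-k}\sum_ii^\alpha|f_i| .
\]
By \eqref{eq:wsob}, both $h^{\alpha-k}$ and $w/\sqrt n$ have the order of the stated rate. Apply Theorem~\ref{thm:exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eb}]
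By Lemma~\ref{lem:reduce}, contraction is equivalent to convergence of the mean together with $\hat\sigma\hat w(\hat\lambda)=O_P(\sqrt n\epsilon_n)$. We may therefore assume that $\|\hat f_n-f_0\|=O_P(\epsilon_n)$.

Since $\hat\sigma^2$ is the minimum value of the penalized least squares criterion,
\[
\frac1n\sum_i(Y_i-\hat f_n(X_i))^2\le\hat\sigma^2\le\frac1n\sum_iY_i^2=O_P(1).
\]
Under a derivative loss, $\hat f_n-f_0$ is uniformly within $o_P(1)$ of a polynomial of degree less than $k$. Under the $L_\infty$ norm it is uniformly $o_P(1)$, and we set $k=0$. So the residual vector is within $o_P(\sqrt n)$ of $\varepsilon+V$, where $V\subset\bbR^n$ is a subspace of dimension at most $k$ that depends only on $X$. Hence $\hat\sigma^2\ge\sigma^2-o_P(1)$, and the factor $\hat\sigma$ can be dropped.

If $w\equiv\infty$, then $\hat w\equiv\infty$ and both statements fail. Otherwise, let $b_n=\sqrt{n\epsilon_n}$ and $\Lambda_n=\{\lambda:w(\lambda)\le b_n\}$, which is an interval unbounded above. The quantity
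\[
\delta_n(\lambda)=\sup_{f\ne0}\frac{|\ip f{(L_{K,X}-L_K)f}|}{\|f\|_2^2+\lambda\|f\|_\bbH^2}
\]
is nonincreasing in $\lambda$, and $m_n\le C(b_n+1)=o(\sqrt n)$ on $\Lambda_n$. By Theorem~\ref{thm:conc} and monotone convergence, $\EE\sup_{\Lambda_n}\delta_n\to0$.

Suppose this supremum is at most $1/2$. Then $w/2\le\hat w\le2w$ on $\Lambda_n$. If $\lambda\notin\Lambda_n$, there is $\lambda^*>\lambda$ with $w(\lambda^*)=b_n$, and so $\hat w(\lambda)\ge b_n/2$. Thus $\min(\hat w,b_n)$ and $\min(w,b_n)$ agree within a factor of two for all $\lambda$ simultaneously. Since $b_n/(\sqrt n\epsilon_n)\to\infty$, the first assertion follows.

For the $L_2$ norm, Corollary~\ref{cor:ratio} leaves only the lower bound on $\hat\sigma$ to be proved. We have $\hat\sigma^2=n^{-1}Y^T(I-H)Y$, where $H=K(X,X)[K(X,X)+n\lambda I]^{-1}$. By Anderson's inequality, this is stochastically larger than $n^{-1}\varepsilon^T(I-H)\varepsilon$. By concavity, $\EE\,\tr H\le\mN\le\min(m_n^2,\Gamma)=o(n)$. So the latter quadratic form tends to $\sigma^2$ in probability.
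\end{proof}

\subsection{Proofs for Section~\ref{sec:nonasymp}}

In this subsection $B=L_K+\lambda$, and
\[
S=B^{-1/2}L_KB^{-1/2},\qquad\hat S=B^{-1/2}L_{K,X}B^{-1/2},\qquad\Delta=\hat S-S,\qquad A=I+\Delta .
\]
Then $0\preceq S\preceq I$, $\EE A=I$, $\delta_n=\|\Delta\|_\op$, and $(L_{K,X}+\lambda)^{-1}=B^{-1/2}A^{-1}B^{-1/2}$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $u_j=B^{-1/2}t_j$. Fix $J$ so large that $F=\mathrm{span}(u_1,\dots,u_J)\ne\{0\}$, and equip $F$ with the norm $|y|_*=\max_{j\le J}|\ip{u_j}y|$. Let $g$ be standard Gaussian on $F$, and put $w_J^2=\EE|g|_*^2$. Then $w_J\uparrow w$.

Let $A_F$ be the compression of $A$ to $F$. For $u\in F$,
\[
\ip u{A^{-1}u}=\sup_{y\in\bbH}\{2\ip uy-\ip y{Ay}\}\ge\ip u{A_F^{-1}u}.
\]
Comparison of covariances, as in Lemma~\ref{lem:gauss}(a), gives $\hat w^2\ge\EE_g|A_F^{-1/2}g|_*^2$.

Let $\zeta$ be the gradient of $\frac12|\cdot|_*^2$, which exists almost everywhere. It satisfies $\ip{\zeta(y)}y=|y|_*^2$ and $\ip{\zeta(y)}z\le|y|_*|z|_*$. By Gaussian integration by parts, the matrix $M=\EE\,\zeta(g)g^T$ is the Hessian at $0$ of the smooth convex function $y\mapsto\frac12\EE|g+y|_*^2$. So $M$ is symmetric and positive semidefinite, with $\tr M=w_J^2$.

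Apply the Cauchy--Schwarz inequality, and then Jensen's inequality for $x^{-1/2}$ in an eigenbasis of $A_F$:
\[
w_J\hat w\ge\EE_g\ip{\zeta(g)}{A_F^{-1/2}g}=\tr(MA_F^{-1/2})\ge w_J^2\Big\{\frac{\tr(MA_F)}{w_J^2}\Big\}^{-1/2}.
\]
Thus $\hat w^{-2}\le w_J^{-4}\tr(MA_F)$. The matrix $M$ is not random and $\EE A_F=I$, so $\EE\hat w^{-2}\le w_J^{-2}$. Let $J\to\infty$. The last assertions follow from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $\Phi_i=n^{-1/2}B^{-1/2}K_{X_i}$, so that $\sum_i\Phi_i\otimes\Phi_i=\hat S\preceq(1+\delta_n)I$. Let $g$ be standard Gaussian on the span of the $\Phi_i$, and put $\omega_X^2=\EE_g\max_i\ip g{\Phi_i}^2$. Given $X$, the vector $(\ip g{\Phi_i})_i$ has the law of $(n^{-1/2}\tilde G(X_i))_i$. Hence $\EE\omega_X^2=\eta$.

Put $\varphi(u)=\{u\log(e+1/u)\}^{1/2}$. This function is concave and nondecreasing on $[0,\infty)$, so $(s,t)\mapsto s\varphi(t/s)$ is jointly concave. We use symmetrization, then Lemma~\ref{lem:rudelson} with $x_i=\Phi_i/\sqrt{1+\delta_n}$ conditionally on $X$, and then Jensen's inequality:
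\[
\EE\delta_n\le2\,\EE\Big\|\sum_i\xi_i\,\Phi_i\otimes\Phi_i\Big\|_\op
\le2C_0\,\EE\Big[(1+\delta_n)\,\varphi\Big(\frac{\omega_X^2}{1+\delta_n}\Big)\Big]
\le2C_0(1+\EE\delta_n)\varphi(\eta).
\]
Here $\EE\delta_n<\infty$ because $K$ is bounded. If $2C_0\varphi(\eta)\le1/2$, we obtain $\EE\delta_n\le4C_0\varphi(\eta)$.

Now let $\delta_n\le1/2$. The bounds on $\hat w$ follow from $(1+\delta_n)^{-1}I\preceq A^{-1}\preceq(1-\delta_n)^{-1}I$. The operators that define $\hat v$ and $v$ are $B^{-1/2}A^{-1}\hat SA^{-1}B^{-1/2}$ and $B^{-1/2}SB^{-1/2}$. Since
\[
\|A^{-1}\hat SA^{-1}-S\|_\op\le4\|\Delta-\Delta S-S\Delta-\Delta S\Delta\|_\op\le14\delta_n,
\]
each of them is at most the other plus $14\delta_nB^{-1}$. Apply Lemma~\ref{lem:gauss}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riccati}]
Define
\[
C_m=\Big(\sum_{i\le m}K_{X_i}\otimes K_{X_i}+n\lambda\Big)^{-1},\qquad D_\tau=(\tau L_K+n\lambda)^{-1},\qquad q(\tau)=\sup_{x\in\mathrm{supp}\,\PP_X}\ip{K_x}{D_\tau K_x}.
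\]
For $\tau>0$ we have $q(\tau)=\tilde\kappa^2(n\lambda/\tau)/\tau$, so $\int_0^nq=\Gamma$. Let $\tau_0=0$, $s_m=1/\{1+q(\tau_m)\}$ and $\tau_{m+1}=\tau_m+s_m$. We claim that $\EE C_m\preceq D_{\tau_m}$.

This is clear for $m=0$. Assume it for $m$, and write $D=D_{\tau_m}$, $s=s_m$ and $z=K_{X_{m+1}}$. By the Sherman--Morrison formula,
\[
\ip u{C_{m+1}u}=\min_{a\in\bbR}\big\{\ip{u-az}{C_m(u-az)}+a^2\big\}.
\]
Choose $a=s\ip u{Dz}$, which is independent of $C_m$. Averaging first over $C_m$ gives
\[
\EE\ip u{C_{m+1}u}\le\ip u{Du}-\big[2s-s^2\{1+q(\tau_m)\}\big]\EE\ip u{Dz}^2=\ip u{(D-sDL_KD)u}.
\]
The operators $D$ and $L_K$ commute, so $D-sDL_KD\preceq(D^{-1}+sL_K)^{-1}=D_{\tau_{m+1}}$. This proves the claim.

Next, $\|D^{1/2}L_KD^{1/2}\|_\op\le\tr(DL_K)\le q(\tau_m)$, so $sL_K\preceq D^{-1}$. Hence $D_\tau\succeq D/2$ and $q(\tau)\ge q(\tau_m)/2$ for $\tau\in[\tau_m,\tau_{m+1}]$. Therefore
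\[
n-\tau_n=\sum_{m<n}s_mq(\tau_m)\le2\int_0^{\tau_n}q\le2\Gamma .
\]
Finally, $\tau_n\le n$ gives $\EE(L_{K,X}+\lambda)^{-1}=n\EE C_n\preceq(n/\tau_n)(L_K+\lambda)^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loo}]
Add an independent point $X_{n+1}$, and let $M=\sum_{i\le n+1}K_{X_i}\otimes K_{X_i}$. By the Sherman--Morrison formula, the integrand at $x=X_{n+1}$ equals $\ip{K_{X_{n+1}}}{(M+n\lambda)^{-1}K_{X_{n+1}}}$. By exchangeability, its expectation is $(n+1)^{-1}\EE\,\tr\{M(M+n\lambda)^{-1}\}$. Apply Jensen's inequality to the diagonal entries in an eigenbasis of $L_K$. The expectation is then at most $\sum_i\mu_i/\{(n+1)\mu_i+n\lambda\}\le\mN/n$. For the second bound, use $\min(y,1)\le2y/(1+y)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ratio}]
The first assertion follows from Theorem~\ref{thm:conc}. For the second, by passing to subsequences we may assume that $\Gamma=o(n)$. For these losses $\Psi(\cdot)^2$ is a positive linear functional of its argument. So $R=\hat w^2/w^2$ satisfies $\EE R\le1+o(1)$ by Theorem~\ref{thm:riccati}, and $\EE R^{-1}\le1$ by Theorem~\ref{thm:lower}. The nonnegative variable $R+R^{-1}-2$ thus has mean $o(1)$, and $R\to1$ in probability.
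\end{proof}

\subsection{Auxiliary lemmas}\label{sec:aux}

The first two lemmas are elementary, and we claim no novelty for them.

\begin{lem}\label{lem:gauss}
(a) For $A_1,A_2\succeq0$ and $c>0$, we have $\Psi(cA_1)=\sqrt c\,\Psi(A_1)$ and $\Psi(A_1)\le\Psi(A_1+A_2)\le\Psi(A_1)+\Psi(A_2)$.

(b) Let $(Z_j)$ be centered Gaussian and $(y_j)$ deterministic. If $\PP(\sup_j|y_j+Z_j|\le t)\ge3/4$, then $\sup_j|y_j|\le t$ and $(\EE\sup_jZ_j^2)^{1/2}\le3t$.
\end{lem}

\begin{proof}
(a) Realize the sequence for $A_1+A_2$ as a sum of two independent sequences, and use the inequalities of Jensen and Minkowski.

(b) By symmetry, with probability at least $1/2$ we have both $\sup_j|y_j+Z_j|\le t$ and $\sup_j|y_j-Z_j|\le t$. On this event $\sup_j|y_j|\le t$ and $\sup_j|Z_j|\le t$. In particular, each $Z_j$ has standard deviation at most $2t$. By Borell's inequality, $\sup_j|Z_j|$ is stochastically smaller than $t+2t|g|$, with $g$ standard normal.
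\end{proof}

\begin{lem}\label{lem:reduce}
Consider any loss and any $\epsilon_n>0$.

(a) The sequence $\epsilon_n$ is a contraction rate if and only if $\|\hat f_n-f_0\|=O_P(\epsilon_n)$ and $\sigma\hat w=O_P(\sqrt n\epsilon_n)$. This remains true when $\sigma$ and $\lambda$ are replaced by statistics.

(b) If $\|\hat f_n-f_0\|=O_P(\epsilon_n)$ with deterministic $\lambda$, then $\hat v=O_P(\sqrt n\epsilon_n)$. The converse holds when $f_0=0$.
\end{lem}

\begin{proof}
Recall that $T_n=O_P(1)$ if and only if $\PP(T_n>M_n)\to0$ for every $M_n\to\infty$. In (a), sufficiency is Chebyshev's inequality. For necessity, the posterior mass of $\{\|f-f_0\|\le M_n\epsilon_n\}$ is at least $3/4$ with probability tending to one. Apply Lemma~\ref{lem:gauss}(b) given the data. Part (b) is the same argument for the law of $\hat f_n$ given $X$, which is centered when $f_0=0$.
\end{proof}

\begin{lem}\label{lem:trunc}
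Fix $K$, $\PP_X$ and a loss with $w<\infty$. Suppose that $\hat w=O_P(w)$ and $w=O_P(\hat v)$ along every sequence in $(0,1]$ for which $w=o(\sqrt n)$. Then the equivalence is unconditional.
\end{lem}

\begin{proof}
Contraction implies convergence of the mean by Lemma~\ref{lem:reduce}. Conversely, let the mean converge at the rate $\epsilon_n\to0$, and put $b_n=\max\{\sqrt{n\epsilon_n},w(1)\}=o(\sqrt n)$. By continuity, there is $\lambda'\in[\lambda,1]$ with $w(\lambda')=\min\{w(\lambda),b_n\}$. The hypothesis at $\lambda'$, monotonicity of $\hat v$, and Lemma~\ref{lem:reduce}(b) give
\[
\min\{w(\lambda),b_n\}=O_P(\hat v(\lambda'))=O_P(\hat v(\lambda))=O_P(\sqrt n\epsilon_n).
\]
Since $b_n/(\sqrt n\epsilon_n)\to\infty$, it follows that $w(\lambda)=O(\sqrt n\epsilon_n)$. The hypothesis now applies at $\lambda$ and gives $\hat w(\lambda)=O_P(\sqrt n\epsilon_n)$. Conclude by Lemma~\ref{lem:reduce}(a).
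\end{proof}

\begin{lem}\label{lem:rudelson}
Let $x_1,\dots,x_n$ be vectors in a Euclidean space with $\sum_ix_i\otimes x_i\preceq I$. Let $\omega^2=\EE\max_i\ip g{x_i}^2>0$, where $g$ is standard Gaussian, and let $\xi_i$ be independent random signs. Then, for a universal constant $C_0$,
\[
\EE\Big\|\sum_i\xi_i\,x_i\otimes x_i\Big\|_\op\le C_0\,\omega\sqrt{\log(e+\omega^{-2})}.
\]
\end{lem}

\begin{proof}
Put $L=\log(e+\omega^{-2})$. Note that $|x_i|\le\omega$ for all $i$. For $j\ge0$, let $a_j^2=2^{-j}\omega^2$ and $I_j=\{i:a_j^2/2<|x_i|^2\le a_j^2\}$.

\emph{Step 1: the size of $I_j$.} If $i,l\in I_j$ and $|x_i-x_l|^2\le a_j^2/2$, then $\ip{x_i}{x_l}\ge a_j^2/4$. Since $\sum_l\ip{x_i}{x_l}^2\le|x_i|^2\le a_j^2$, there are at most $16/a_j^2$ such $l$ for each $i$. So a maximal $(a_j/\sqrt2)$-separated subset of $\{x_i:i\in I_j\}$ has at least $|I_j|a_j^2/16$ points. By Sudakov's minoration, it has at most $\exp(C\omega^2/a_j^2)=\exp(C2^j)$ points. Hence
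\[
|I_j|\le16\cdot2^j\omega^{-2}e^{C2^j}\le\exp(C_1L2^j)
\]
for a universal constant $C_1$.

\emph{Step 2: a weighted bound for each level.} Let $F_j$ be the span of the $x_i$ with $i\in I_0\cup\dots\cup I_j$, and let $F_{-1}=\{0\}$. Let $Q_j$ be the orthogonal projection onto $F_j\ominus F_{j-1}$, which has rank at most $|I_j|$. Define
\[
H_j=(C_1+1)L\sum_{l\le j}2^lQ_l,\qquad Z_j=\sum_{i\in I_j}\xi_i\,x_i\otimes x_i,\qquad S_j=\sum_{i\in I_j}x_i\otimes x_i,\qquad\theta_j=\frac{2^j\sqrt L}\omega .
\]
These operators act on $F_j$ and vanish on its complement. Taking traces on $F_j$, Step~1 gives $\tr\,e^{-H_j}\le\sum_le^{-2^l}\le1$.

For a fixed symmetric matrix $H$ and independent random symmetric matrices $W_i$, Lieb's concavity theorem gives $\EE\,\tr\exp(H+\sum_iW_i)\le\tr\exp(H+\sum_i\log\EE e^{W_i})$; see \citet[Section~3]{tropp2012}. For $i\in I_j$ we have $\log\EE\exp(\pm\theta_j\xi_i\,x_i\otimes x_i)\preceq\frac12\theta_j^2a_j^2\,x_i\otimes x_i$. Therefore the variables
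\[
T_j^\pm=\tr\exp\big(\pm\theta_jZ_j-\tfrac12\theta_j^2a_j^2S_j-H_j\big)
\]
have mean at most one. Put $U_j=\log(1+T_j^++T_j^-)$. Then $U_j\ge0$ and $\EE U_j\le\log3$, and on the whole space
\[
\pm Z_j\preceq\tfrac12\theta_ja_j^2S_j+\theta_j^{-1}H_j+\theta_j^{-1}U_jI .
\]

\emph{Step 3: summation.} We have $\theta_ja_j^2=\omega\sqrt L$ and $\sum_jS_j\preceq I$. Since the $Q_l$ are mutually orthogonal,
\[
\sum_j\theta_j^{-1}H_j=(C_1+1)\,\omega\sqrt L\,\sum_lQ_l\sum_{j\ge l}2^{l-j}\preceq2(C_1+1)\,\omega\sqrt L\,I .
\]
Thus $\|\sum_jZ_j\|_\op\le(2C_1+\frac52)\,\omega\sqrt L+\omega\sum_j2^{-j}U_j$. Taking expectations completes the proof.
\end{proof}

\end{document}
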